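\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Holant}{\mathrm{Holant}}
\newcommand{\CSP}{\mathrm{\#CSP}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ii}{\mathrm i}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of the Holant dichotomy for the binary group $C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou proved that a Boolean Holant problem with algebraic complex signatures of even arity is in FP or is \#P-hard whenever its nonzero binary gadgets form, up to scalars, the cyclic group $C_2$. We give a short proof of this theorem. It needs no enumeration of six- or eight-port tensors. The only classifications it imports are the real Holant dichotomy and three \#CSP dichotomies, all of which the original proof also uses.

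If every quaternary gadget decomposes, we show that the signatures are products of binaries, or are real up to scalars in a common basis. Each induction treats all arities from six on at once. If some quaternary gadget is indecomposable, one construction, shared by both normal forms of the group, leads to \#CSP.
\end{abstract}

\section{Introduction}
In a Boolean Holant problem each vertex of a graph carries a signature, which is a function of the bits on its incident edges, drawn from a fixed finite set $\F$. The task is to sum the product of these local values over all ways of putting bits on the edges. Perfect matchings and Eulerian orientations can be counted in this way. The classification program aims to show that each problem $\Holant(\F)$ is in FP or is \#P-hard.

Shao and Cai~\cite{SC} did this for real signatures. Complex sets with a nonzero signature of odd arity were classified by Meng, Wang, Xia and Zheng~\cite{MWXZ}, and Guan, Shao and Shi~\cite{GSS} completed the tractable side. Xia~\cite{Xia} proposed to sort the remaining sets by the group that their binary gadgets form under matrix multiplication, modulo scalars. Zhou~\cite{Zhou} settled the group of order two. Independently, Liu, Meng and Wang~\cite{LMW} proved the dichotomy for all complex signatures. Their theorem contains Zhou's, but its proof builds on a further classification by Liu and Meng~\cite{LM} and includes computer-assisted enumeration. We reprove Zhou's theorem without using any of these complex-valued Holant classifications.

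\medskip
\noindent\textbf{Main result (Theorem~\ref{thm:main}).} If the nonzero binary gadgets of a finite even-arity set $\F$ are nonsingular and form the group $C_2$ modulo scalars, then $\Holant(\F)$ is in FP or is \#P-hard.
\medskip

We keep Zhou's division into cases. A change of basis leads to a normal or an isotropic form. In each form, either all quaternary gadgets are tensor products of two binaries or one of them is not. Table~\ref{tab:plan} locates the branches.

\begin{table}[ht]
\centering
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{0.43\textwidth}>{\raggedright\arraybackslash}p{0.34\textwidth}@{}}
\toprule
Form & All quaternary gadgets decompose & One is indecomposable\\
\midrule
Normal & Real up to scalars, or products of binaries (Theorem~\ref{thm:normal}) & Reduction to \#CSP (Theorem~\ref{thm:indec})\\
\addlinespace
Isotropic & Real up to scalars after a change of basis (Theorem~\ref{thm:iso}) & The same reduction\\
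\bottomrule
\end{tabular}
\caption{The branches of the proof.}
\label{tab:plan}
\end{table}

In the decomposable branch, the original proof analyzes a smallest gadget that is not a product of binaries. It does so twice, each time by factor propagation from arity ten on and by elimination tables at arities six and eight. It also needs a separate argument for a Reed--Muller exception. We use three short inductions instead.
\begin{itemize}
\item In the normal form, the pairs of ports at which a contraction vanishes are disjoint. If the quaternary gadgets are real up to scalars, this forces all contractions of a gadget to share one phase (Lemma~\ref{lem:sharing}).
\item The normal form has one non-real exception. There a smallest non-product would give two even elements of $S_3$ that differ by a transposition (Lemma~\ref{lem:products}).
\item In the isotropic form, two balanced tensors with proportional contractions are themselves proportional (Lemma~\ref{lem:twocopy}). This makes all middle Hamming layers real up to scalars. The other layers depend on a single sign, which a determinant inequality fixes (Lemma~\ref{lem:sign}).
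\end{itemize}
Lemma~\ref{lem:twocopy} also lets us assume from the start that isotropic supports are closed under complementation. In the indecomposable branch we therefore need not track binary gadgets through an interpolation, and we do not need the six-vertex dichotomy. No tensor factor is ever adjoined by a reduction, so the decomposition and tensor-power lemmas are not needed either.

Several ingredients are borrowed, and we prove them again where they occur. From~\cite{Zhou} come the normal forms, the equations for quaternary gadgets, the restriction of one-sided sets to their middle layers, the replacement of an antidiagonal factor in pairs, and the factorization of differences of squares in Lemma~\ref{lem:twoterm}. The plan of sharing a phase and then applying the real dichotomy is also from~\cite{Zhou}, which thanks Xia for insights on it. Joining two copies of a signature to obtain a Gram matrix, and comparing the norms of contractions, are methods of~\cite{SC}. The three-term cancellation in Lemma~\ref{lem:twocopy} is a two-copy version of an argument of Cai, Fu and Shao~\cite{CFSeo}. Lemma~\ref{lem:E} adapts their reductions to \#CSP~\cite{CFSeo,CFSodd}. A signature of the shape used in Lemma~\ref{lem:sign} is called a mountain in~\cite{LMW}.

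Section~\ref{sec:prel} gives definitions and the cited theorems. Section~\ref{sec:main} states the theorem and derives the facts common to both branches. Section~\ref{sec:dec} treats the decomposable branch and Section~\ref{sec:indec} the indecomposable one.

\section{Preliminaries}\label{sec:prel}
\subsection{Definitions and notations}
A \emph{signature} of arity $n$ is a function $f:\{0,1\}^n\to\mathbb C$ with algebraic values. Its arguments are its \emph{ports}. Nullary signatures only contribute known factors, and we ignore them. We write $f^*$ for the entrywise complex conjugate, $\|f\|$ for the Euclidean norm, and $\supp f$ for the set where $f$ is nonzero. We call $f$ \emph{real up to a scalar} if it is a multiple of a real signature; equivalently, $f$ and $f^*$ are linearly dependent.

For a string $x$ of length $n$, let $|x|$ be its weight, $\bar x$ its complement and $\delta_x$ its indicator. Its \emph{excess} is $\ex(x)=|x|-n/2$. The \emph{middle layer} $f_=$ agrees with $f$ on strings of excess zero and vanishes elsewhere. A signature is \emph{balanced} if $f=f_=$. The equality signature of arity $k$ is $(=_k)=\delta_{0^k}+\delta_{1^k}$. We call a quaternary signature \emph{decomposable} if, for some order of its ports, it is a tensor product of two binary signatures.

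We identify binary signatures with $2\times2$ matrices, and write $B_{ij}$ for $B$ placed on ports $i,j$. Besides the identity $I$ we use
\[
X=\mat0110,\qquad Z=\mat100{-1},\qquad Y=ZX=\mat01{-1}0 .
\]

\begin{definition}
Let $J\in\{I,X\}$ and let $\F$ be a finite set of signatures. An instance of $\Holant(J\mid\F)$ is a multigraph whose vertices are labelled by members of $\F$, with the edge ends at each vertex matched to its ports. Its value is the sum of the product of the vertex signatures over all assignments of bits to ports in which the two ends of each edge are equal (if $J=I$) or unequal (if $J=X$). We write $\Holant(\F)$ for $\Holant(I\mid\F)$.
\end{definition}

Since $J^3=J$, we always assume $J\in\F$. Reductions are polynomial-time Turing reductions.

\subsection{Fundamental methods}
A \emph{gadget} over $\F$ is the signature of a network, not necessarily connected, in which some ports are left open. Scalar multiples of gadgets also count as gadgets. Adding a gadget to $\F$, or multiplying a member of $\F$ by a nonzero scalar, does not change the complexity.

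A holographic transformation~\cite{Val} by an invertible matrix $T$ replaces each $f$ of arity $n$ by $T^{\otimes n}f$. If $T^{\mathsf T}J'T=J$, then $\Holant(J\mid\F)$ and $\Holant(J'\mid T\F)$ have the same values, and $T$ carries gadgets to gadgets. We use three instances.
\begin{itemize}
\item An orthogonal matrix preserves $J=I$.
\item The matrix $D_\zeta=\diag(\zeta,\zeta^{-1})$ preserves $J=X$. It multiplies $f(x)$ by $\zeta^{-2\ex(x)}$, so it changes neither supports nor middle layers.
\item The matrix $K=\frac1{\sqrt2}\mat11{\ii}{-\ii}$ satisfies $K^{\mathsf T}K=X$, so it turns $\Holant(X\mid\F)$ into $\Holant(K\F)$. On binaries it acts by $B\mapsto KBK^{\mathsf T}$, which gives
\begin{equation}\label{eq:K}
X\mapsto I,\qquad I\mapsto Z,\qquad Z\mapsto \ii X,\qquad Y\mapsto-\ii Y .
\end{equation}
\end{itemize}

\subsection{Previous works}
\begin{theorem}[Shao and Cai~\cite{SC}]\label{thm:real}
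For every finite set $\G$ of real signatures, $\Holant(\G)$ is in FP or is \#P-hard.
\end{theorem}
The same then holds when each member of $\G$ is real up to a scalar: divide it by one of its nonzero entries.

An instance of $\CSP(\G)$ applies members of $\G$ to tuples of Boolean variables, and its value is the sum of the product of these constraints over all assignments. In $\CSP_k(\G)$ the number of occurrences of each variable is a multiple of $k$. A set of strings is \emph{affine} if it is closed under $(x,y,z)\mapsto x\oplus y\oplus z$.

\begin{theorem}\label{thm:csp}
For every finite signature set $\G$, each of the following is in FP or is \#P-hard:
\begin{enumerate}
\item[(a)] $\CSP(\G)$, which is \#P-hard if some member has non-affine support~\cite{CLX14};
\item[(b)] $\CSP_2(\G)$~\cite{CLX18};
\item[(c)] $\CSP_k(\G\cup\{X\})$, for each $k\ge3$~\cite[Theorem~5.3 of the full version]{CFSodd}.
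\end{enumerate}
\end{theorem}

\section{Classification and Main Results}\label{sec:main}
\begin{theorem}[The $C_2$ dichotomy]\label{thm:main}
Let $\F$ be a finite set of even-arity Boolean signatures with algebraic complex values. Suppose that the nonzero binary gadgets of $\Holant(\F)$ are nonsingular and form the group $C_2$ modulo scalars. Then $\Holant(\F)$ is in FP or is \#P-hard.
\end{theorem}

\begin{lemma}[Normal forms]\label{lem:forms}
A holographic transformation turns such a problem into one with edge matrix $J\in\{I,X\}$ whose binary gadgets are exactly the multiples of $J$ and of $ZJ$.
\end{lemma}
\begin{proof}
Let $B$ be a nonscalar binary gadget, scaled so that $B^2=I$. Its transpose is also a nonscalar gadget, so $B^{\mathsf T}=\pm B$. If $B$ is symmetric, its eigenvectors for $1$ and $-1$ form a basis that is orthogonal for the nondegenerate form $u^{\mathsf T}v$. Normalizing them gives an orthogonal matrix that takes $B$ to $Z$. Otherwise $B$ is a multiple of $Y$, and we apply $K^{-1}$ and~\eqref{eq:K}.
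\end{proof}
From now on $\F$ is the transformed set. The case $J=I$ is \emph{normal} and the case $J=X$ is \emph{isotropic}.

\subsection{Contractions and quaternary gadgets}
Attaching $ZJ$ to a port applies the matrix $Z$ to that port. Joining ports $i,j$ by an edge, with or without a $Z$, gives the two \emph{contractions} $\partial^{\pm}_{ij}f$. For instance,
\[
\partial^\pm_{12}f(y)=f(00y)\pm f(11y)\quad\text{(normal)},\qquad
\partial^\pm_{12}f(y)=f(01y)\pm f(10y)\quad\text{(isotropic)}.
\]
Contractions at disjoint pairs commute. Call two bits \emph{linked} if $J$ is nonzero on them. The formulas show the following for any signature $f$.
\begin{itemize}
\item[(C)] If $f(x)\ne0$ and $x_i,x_j$ are linked, then one of $\partial^\pm_{ij}f$ is nonzero on the string obtained by deleting these two bits from $x$.
\end{itemize}

A four-bit string of odd weight splits into a linked and an unlinked pair, and binary gadgets vanish on unlinked pairs. By (C), a quaternary gadget $q$ therefore vanishes on odd weights. Its matrix, with rows $x_1x_2$ and columns $x_3x_4$, consists of two blocks:
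\[
M(q)=\begin{pmatrix}s&0&0&e\\0&a&c&0\\0&c'&a'&0\\e'&0&0&s'\end{pmatrix},\qquad
N_0=\begin{pmatrix}s&e\\e'&s'\end{pmatrix},\qquad
N_1=\begin{pmatrix}a&c\\c'&a'\end{pmatrix}.
\]
A prime marks the value at the complementary string. Reordering the ports permutes the three complementary pairs of weight two in every possible way. The \emph{linked block} is $N_0$ in the normal case and $N_1$ in the isotropic case.

\begin{lemma}\label{lem:block}
The linked block $\mat{p}{r}{r'}{p'}$ of a quaternary gadget $q$ satisfies $(p',r')=\pm(p,r)$. Hence:
\begin{enumerate}
\item[(a)] in the normal case $q(\bar x)=\pm q(x)$ for each $x$, with one sign for all $x$ if $s\ne0$;
\item[(b)] in the isotropic case $q_=(\bar x)=\pm q_=(x)$, with one sign for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two linked entries of a binary gadget have equal squares. The contractions at $34$ and at $12$ thus give $(p\pm r)^2=(r'\pm p')^2$ and $(p\pm r')^2=(r\pm p')^2$. Adding and subtracting yields $p^2=p'^2$, $r^2=r'^2$ and $pr=p'r'$, which is the first claim. For (a) and (b), apply it to every order of the ports.
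\end{proof}

\subsection{Middle layers in the isotropic case}
In this subsection $J=X$. The next lemma concerns arbitrary signatures, not only gadgets.

\begin{lemma}[Two-copy lemma]\label{lem:twocopy}
Let $f,g$ be balanced of arity $n\ge6$. If $\partial f$ and $\partial g$ are linearly dependent for every contraction $\partial$, then $f$ and $g$ are linearly dependent.
\end{lemma}
\begin{proof}
We show that $w(x,y)=f(x)g(y)-g(x)f(y)$ vanishes. The hypothesis for $\partial_{12}^\pm$ reads
\[
\bigl[w(01u,01v)+w(10u,10v)\bigr]\pm\bigl[w(01u,10v)+w(10u,01v)\bigr]=0
\]
for all $u,v$, so both brackets are zero. The same holds at every pair of ports. Regard $(x,y)$ as a word whose letters are the columns $(x_i,y_i)$. Then exchanging two complementary letters negates $w$.

We may assume that $x$ and $y$ have excess zero. Then each letter occurs as often as its complement. Since $n\ge6$, some letter $\xi$ is repeated, so three positions carry $\xi,\xi,\bar\xi$. The three exchanges $\xi\xi\bar\xi\to\xi\bar\xi\xi\to\bar\xi\xi\xi\to\xi\xi\bar\xi$ give $w(x,y)=-w(x,y)$.
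\end{proof}

\begin{corollary}\label{cor:middle}
\begin{enumerate}
\item[(a)] Every gadget $f$ satisfies $f_=(\bar x)=\pm f_=(x)$, with one sign for all $x$.
\item[(b)] If the middle layer of every quaternary gadget is real up to a scalar, then so is the middle layer of every gadget.
\end{enumerate}
\end{corollary}
\begin{proof}
Both claims hold up to arity four, the first by Lemma~\ref{lem:block}(b). Contraction commutes with taking the middle layer, with conjugation, and up to sign with complementing all inputs. By induction on the arity, Lemma~\ref{lem:twocopy} applies to $f_=$ and $x\mapsto f_=(\bar x)$ for (a), and to $f_=$ and $f_=^*$ for (b). In (a) the ratio is $\pm1$ because complementation is an involution.
\end{proof}

\begin{lemma}\label{lem:support}
We may assume that the support of every gadget is closed under complementation.
\end{lemma}
\begin{proof}
Suppose first that the supports of the members of $\F$ contain strings of both positive and negative excess. Let $f$ be a gadget with $f(x)\ne0$. Tensoring copies of $f$ with copies of a member of $\F$ gives a gadget that is nonzero on a string of excess zero containing $x$ as a block. By Corollary~\ref{cor:middle}(a) it is nonzero on the complementary string, so $f(\bar x)\ne0$.

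Otherwise these excesses are all nonnegative or all nonpositive. Each edge carries one $0$ and one $1$, so the excesses at the vertices of a network add up to the excess at its open ports. If that is zero, only middle layers contribute. Replacing each member of $\F$ by its middle layer therefore preserves the value of every instance. It also preserves the binary gadgets, which are balanced. Now all gadgets are balanced, and Corollary~\ref{cor:middle}(a) applies.
\end{proof}

We make this assumption from now on. With Lemma~\ref{lem:block}(a), it shows that in both cases the support of a quaternary gadget is closed under complementation. A singular block has $pp'=rr'$ in the notation above, so:
\begin{itemize}
\item[(S)] If a block $N_0$ or $N_1$ of a quaternary gadget is singular and nonzero, it has no zero entry.
\end{itemize}

\section{The decomposable quaternary signatures}\label{sec:dec}
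In this section every quaternary gadget is decomposable. Let $q\ne0$ be one, with factors on $12$ and $34$. Then $M(q)$ has rank one, so exactly one block is nonzero, and by (S) it has no zero entry. In particular both factors are nonsingular. Lemma~\ref{lem:block} leaves three possibilities.
\begin{enumerate}
\item[(D1)] The nonzero block is the linked one. Then $pp'=rr'$ gives $r=\pm p$, and each factor is a multiple of $J$ or of $ZJ$.
\item[(D2)] The case is normal and the nonzero block is $N_1$. Then $a'=\pm a$, $c'=\pm c$ and $aa'=cc'$. Either $c=\pm a$ and $q$ is real up to a scalar, or $c,c'\in\{\pm\ii a\}$. In the latter event, applying $Z$ to suitable ports gives the gadget $A\otimes A$, where $A=\mat01{\ii}0$.
\item[(D3)] The case is isotropic and the nonzero block is $N_0$. Then $ss'=ee'\ne0$ and $e'=\pm e$.
\end{enumerate}

\subsection{Normal case}
\begin{lemma}[Sharing]\label{lem:sharing}
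If every quaternary gadget is real up to a scalar, then so is every gadget.
\end{lemma}
\begin{proof}
Call a pair $ij$ \emph{weak} for $f$ if one of $\partial^\pm_{ij}f$ is zero. We claim that the weak pairs of a nonzero gadget $f$ of arity at least four are disjoint. Fix three ports $i,j,k$. Any three bits include two equal ones, so by (C) we can contract the other ports, two at a time, until a nonzero quaternary gadget $q$ remains. A pair among $i,j,k$ that is weak for $f$ is weak for $q$. But joining ports of different factors of $q$ gives a product of nonsingular matrices. So only the two factor pairs of $q$ can be weak, and the claim follows.

Now let $f$ be a gadget of arity $n\ge6$. By induction, the nonzero entries of any contraction of $f$ lie in one class of $\mathbb C^\times/\mathbb R^\times$, which we call its phase. Let $g,g'$ be nonzero contractions of $f$ at pairs that meet or coincide. Choose three ports outside these pairs. Of the three pairs they form, at most one is weak for $g$ and at most one for $g'$. Let $kl$ be weak for neither. Then $\partial^+_{kl}g$ and $\partial^+_{kl}g'$ are nonzero, and both are contractions of $\partial^+_{kl}f$. Hence $g$, $\partial^+_{kl}f$ and $g'$ have the same phase. If instead $g,g'$ are taken at disjoint pairs $ij$ and $kl$, compare both with a nonzero contraction at $ik$ or $il$, which exists by the claim.

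So after scaling, all contractions of $f$ are real. All contractions of $\operatorname{Im}f$ then vanish, and $\operatorname{Im}f=0$ by (C).
\end{proof}

For the remaining possibility put $\Gamma=\{I,Z,A,ZA\}$. These matrices are unitary, and they form an orthogonal basis of the $2\times2$ matrices. The relations
\[
A^2=\ii I,\qquad AZ=-ZA,\qquad A^*=ZA,\qquad A^{\mathsf T}=\ii ZA
\]
show that modulo scalars $\Gamma$ is a group isomorphic to $\mathbb F_2^2$, on which transposition acts by exchanging $A$ and $ZA$. A \emph{matching product} is a nonzero multiple of a tensor product of members of $\Gamma$, placed on the pairs of a perfect matching of the ports.

At any pair $ij$, a signature expands uniquely as $f=\sum_{b\in\Gamma}b_{ij}\otimes f_b$. The \emph{component} $f_b$ is obtained by joining ports $i,j$ through $b^*/2$. Joining two different factors of a matching product through $b^*$ merges them into one unitary factor, so:
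\begin{itemize}
\item[(M)] At a pair of its matching, a matching product has exactly one nonzero component. At any other pair its four components are nonzero and have equal norms.
\end{itemize}

\begin{lemma}\label{lem:products}
If $A\otimes A$ is a gadget, then every nonzero gadget over $\F\cup\{A\}$ is a matching product.
\end{lemma}
\begin{proof}
In this proof gadgets are taken over $\F\cup\{A\}$, so components of gadgets are gadgets. A gadget with an even number of $A$-vertices is already a gadget over $\F$. One with an odd number becomes so when we attach another $A$ to an open port. Hence binary gadgets are multiples of members of $\Gamma$, and quaternary gadgets are decomposable. Each factor of a nonzero quaternary gadget is a multiple of a component at the other factor, and so is a binary gadget. This proves the lemma up to arity four.

Let $f$ be a counterexample of least arity $n\ge6$. Its components are zero or matching products. For disjoint pairs $ij$ and $kl$, write
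\[
f=\sum_{b,b'\in\Gamma}b_{ij}\otimes b'_{kl}\otimes f_{bb'},\qquad T(b,b')=\|f_{bb'}\|^2 .
\]
By (M), every row and every column of the $4\times4$ matrix $T$ is a positive constant or has at most one nonzero entry. Row $b$ sums to $\|f_b\|^2/2$, and similarly for columns.

\emph{Step 1: at every pair $ij$ the four components have equal norms.} At least two are nonzero, since otherwise $f$ is a matching product. Among the three pairs formed by three other ports, choose a pair $kl$ in neither of their two matchings. Then two rows of $T$ are positive. So every column is constant, and all rows are equal.

\emph{Step 2: the four components at $12$ have the same matching, and their factors on each of its pairs are distinct.} Take $ij=12$ and a pair $kl$ in the matching of one component. By Step 1, all rows and columns of $T$ have the same positive sum. One row has a single nonzero entry, so the rest of that entry's column is zero. Hence no row is a positive constant. Each row therefore has a single nonzero entry, and these lie in distinct columns. This is the assertion for $kl$.

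\emph{Step 3: a parity contradiction.} Name two pairs of the common matching $34$ and $56$. Then
\[
f=\sum_{b\in\Gamma}b_{12}\otimes\ell(b)_{34}\otimes R_b
\]
for a permutation $\ell$ of $\Gamma$. The $R_b$ are linearly independent, because their factors on $56$ are distinct. Joining port $3$ to port $2$, or to port $1$, gives the nonzero gadgets
\[
\sum_b\bigl(b\,\ell(b)\bigr)_{14}\otimes R_b
\qquad\text{and}\qquad
\sum_b\bigl(b^{\mathsf T}\ell(b)\bigr)_{24}\otimes R_b .
\]
Both are matching products. By (M), each of the maps $b\mapsto b\,\ell(b)$ and $b\mapsto b^{\mathsf T}\ell(b)$ takes one or four values modulo scalars.

Identify $\Gamma$ with $\mathbb F_2^2$. Every permutation of $\mathbb F_2^2$ is affine, so $\ell$ has a linear part $\phi\in\mathrm{GL}_2(\mathbb F_2)\cong S_3$, where $S_3$ permutes the three nonzero vectors. The map $b\mapsto b^{\mathsf T}$ is a transposition $\tau\in S_3$. Our two maps have linear parts $1+\phi$ and $\tau+\phi$, whose kernels are the fixed spaces of $\phi$ and $\tau\phi$. One of $\phi,\tau\phi$ is odd, and it fixes exactly one nonzero vector. The corresponding map takes exactly two values, a contradiction.
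\end{proof}

\begin{theorem}\label{thm:normal}
In the normal case, if every quaternary gadget is decomposable, then $\Holant(\F)$ is in FP or is \#P-hard.
\end{theorem}
\begin{proof}
If all quaternary gadgets are real up to scalars, use Lemma~\ref{lem:sharing} and Theorem~\ref{thm:real}. Otherwise $A\otimes A$ is a gadget by (D1) and (D2). By Lemma~\ref{lem:products}, every member of $\F$ is a tensor product of binaries. An instance then splits into cycles, and its value is a product of traces of products of $2\times2$ matrices.
\end{proof}

\subsection{Isotropic case}
By (D1) and (D3), the middle layer of a quaternary gadget is real up to a scalar. Corollary~\ref{cor:middle} therefore gives:
\begin{itemize}
\item[(R)] The middle layer of every gadget is a multiple of a real signature $g$ with $g(\bar x)=\pm g(x)$, with one sign for all $x$.
\end{itemize}
We extend this to whole signatures by padding with one real gadget.

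\begin{lemma}\label{lem:sign}
Suppose some gadget is not balanced, and let $d$ be the least positive excess of a string in the support of a gadget. After a transformation $D_\zeta$, there is a real gadget $h$ of arity $2d$ with $h(\bar x)=h(x)$, $h_=\ne0$ and $h(0^{2d})\ne0$.
\end{lemma}
\begin{proof}
Repeated use of (C) gives a gadget $h$ of arity $2d$ with $h(1^{2d})\ne0$. Binary gadgets are balanced, so $d\ge2$. By the choice of $d$ and Lemma~\ref{lem:support},
\[
h=h_=+u\,\delta_{0^{2d}}+v\,\delta_{1^{2d}},\qquad t:=uv\ne0 .
\]
By (R), after scaling and possibly applying $Z$ to one port, $h_=$ is real and $h_=(\bar x)=h_=(x)$. It suffices to prove that $h_=\ne0$ and $t>0$, for then a suitable $D_\zeta$ makes $u=v=\sqrt t$. If $d=2$, then $h$ has type (D3), and $t=ee'=e^2>0$.

Let $d\ge3$. Quaternary gadgets are now balanced, so the nonzero ones have type (D1). Inspecting the three pairings shows that for any order of the ports,
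\begin{equation}\label{eq:det}
|\det N_1|=|e|^2,\qquad\text{and if $e\ne0$ then $N_1$ is a signed permutation matrix times $e$.}
\end{equation}
Fix a pair of ports of $h$, and write inputs as $(y,z)$, where $y$ is the input on that pair. Join two copies of $h$ along all corresponding ports outside the pair. This gives the gadget $q(y,y')=\sum_z h(y,z)h(y',\bar z)$. Let $G$ be the Gram matrix of the real vectors $h_=(01,\cdot)$ and $h_=(10,\cdot)$. Let $m_1$ be the common value of its diagonal entries, and put $m_0=\sum_z h_=(00,z)^2$. For $q$ we have
\[
e=m_0+t,\qquad N_1=GX .
\]
Since $G$ is positive semidefinite, \eqref{eq:det} gives $e\in\{0,\pm m_1\}$. In particular $t$ is real. Also $h_=\ne0$, since otherwise $t=e=0$.

Now put a $Z$ on the edge at a port $k$. Write $G=G_0+G_1$, where $G_0$ and $G_1$ collect the terms with $z_k=0$ and $z_k=1$. The $Z$ replaces $G$ by $G_0-G_1$, and it replaces $e$ by $e-2\beta_k$, where $\beta_k=\sum_{z:\,z_k=1}h_=(00,z)^2$. In the identity
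\[
\det(G_0\pm G_1)=\det G_0+\det G_1\pm\operatorname{tr}(G_0\operatorname{adj}G_1),
\]
the two determinants on the right and the trace are nonnegative, because $G_0$ and $G_1$ are positive semidefinite. So $|\det(G_0-G_1)|\le\det G$, and \eqref{eq:det} gives $|e-2\beta_k|\le|e|$. If $m_0>0$, then some $\beta_k$ is positive, which forces $e>0$. Thus for every pair of ports,
\[
m_0+t\in\{0,\pm m_1\},\qquad\text{and}\qquad m_0>0\ \Longrightarrow\ m_0+t=m_1>0 .
\]

The sum $m_0+m_1$ equals $W=\|h_=\|^2/2$ for every pair. Some pair has $m_0>0$, so $t>-W$. A string of excess zero has $d^2$ pairs of unequal bits and only $d(d-1)$ pairs of equal bits, so by averaging some pair has $m_1>m_0$. For that pair, either $m_0>0$ and $t=m_1-m_0>0$, or $m_0=0$ and $t=\pm W$. In the latter event $t>-W$ gives $t=W>0$.
\end{proof}

\begin{theorem}\label{thm:iso}
In the isotropic case, if every quaternary gadget is decomposable, then $\Holant(X\mid\F)$ is in FP or is \#P-hard.
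\end{theorem}
\begin{proof}
We show that, after a transformation $D_\zeta$ and scaling, each $f\in\F$ is real and satisfies $f(\bar x)=\pm f(x)$ with one sign. If all gadgets are balanced, this is (R). Otherwise take $d$ and $h$ from Lemma~\ref{lem:sign}. The excess of each $x\in\supp f$ is a multiple of $d$, since otherwise tensoring $f$ with copies of $h$ would produce an excess strictly between $0$ and $d$.

Let $n$ be the arity of $f$ and put $H=h^{\otimes n}$. The support of $h$ contains strings of excess $0$, $d$ and $-d$. So for each $x\in\supp f$ there is $y\in\supp H$ with $\ex(y)=-\ex(x)$. Then $f(x)H(y)$ is an entry of the middle layer of the gadget $f\otimes H$. Since $H$ is real and $H(\bar y)=H(y)$, property (R) for $f\otimes H$ gives the assertion for $f$.

Finally, the entrywise conjugate of $K$ is $KX$. Hence $(K^{\otimes n}f)^*=K^{\otimes n}X^{\otimes n}f=\pm K^{\otimes n}f$. Every member of $K\F$ is thus real up to a scalar, and Theorem~\ref{thm:real} applies.
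\end{proof}

\section{The indecomposable quaternary signatures}\label{sec:indec}
We now assume that some quaternary gadget is indecomposable, and treat both forms together.

\subsection{Structural preliminary}
\begin{lemma}\label{lem:twoterm}
Possibly after a transformation $D_\zeta$ in the isotropic case, there is a gadget
\[
u\,J\otimes J+v\,P\otimes P\qquad\text{with } uv\ne0\text{ and }P\in\{I,X,Y,Z\}\setminus\{J\}.
\]
\end{lemma}
\begin{proof}
Let $q$ be an indecomposable gadget. Take two copies, with ports $x_1,\dots,x_4$ and $y_1,\dots,y_4$. Apply $Z$ to $x_3$, join $x_3$ to $y_4$, and join $x_4$ to $y_3$. The result has matrix $M(q)\,\Omega\,M(q)^{\mathsf T}$, where
\[
\Omega(x_3x_4,y_3y_4)=(ZJ)(x_3,y_4)\,J(x_4,y_3).
\]
In both cases $\Omega$ is block diagonal, with linked block $Z$ and other block $Y$. Every $2\times2$ matrix satisfies $NYN^{\mathsf T}=(\det N)Y$. By Lemma~\ref{lem:block}, the linked block of $q$ satisfies $NZN^{\mathsf T}=(p^2-r^2)Z=\pm(\det N)Z$. So the result is $\Omega$ with its blocks multiplied by $\lambda=\pm\det N_0$ and $\mu=\pm\det N_1$. It therefore equals $\frac{\lambda+\mu}2\Omega+\frac{\lambda-\mu}2(Z\otimes Z)\Omega$. Applying $Z$ to $x_1$ turns it into
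\[
\tfrac{\lambda+\mu}2\,J\otimes J+\tfrac{\lambda-\mu}2\,ZJ\otimes ZJ
\]
on the pairs $x_1y_2$ and $x_2y_1$. We are done unless $(\det N_0)^2=(\det N_1)^2$ for every order of the ports of $q$.

Suppose this is so. Put $\sigma=ss'$, $\alpha=aa'$, $\gamma=cc'$ and $\eta=ee'$. Then
\[
(\det N_0)^2-(\det N_1)^2=(\sigma+\alpha-\gamma-\eta)(\sigma+\gamma-\alpha-\eta).
\]
Reordering the ports permutes $\alpha,\gamma,\eta$. So any two of $\sigma+\alpha-\gamma-\eta$, $\sigma+\gamma-\alpha-\eta$ and $\sigma+\eta-\alpha-\gamma$ have product zero, and at least two of them vanish. After reordering, the first two do. Then $\sigma=\eta$ and $\alpha=\gamma$, so both blocks are singular. Neither is zero, as $q$ is indecomposable, and by (S) all eight entries are nonzero.

By Lemma~\ref{lem:block}, $q(\bar x)=\pm q(x)$ with one sign for all $x$. In the isotropic case we first apply a $D_\zeta$ to give $s'/s$ the sign of the middle layer. Applying $Z$ to one port if necessary, we make the sign $+$. Singularity now means $e=\pm s$ and $c=\pm a$. Thus
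\[
q=s\,P_0\otimes P_0+a\,P_1\otimes P_1,\qquad P_0\in\{I,Z\},\quad P_1\in\{X,Y\}.
\]
Applying $Z$ to ports $1$ and $3$ replaces $P_0,P_1$ by $ZP_0,ZP_1$. So we can make one of them equal to $J$.
\end{proof}

For $m\ge1$ let $E_m=\delta_{0^m1^m}+\delta_{1^m0^m}$. Its ports form two groups of size $m$, and $E_1=X$. When $J=X$, joining one port of $E_m$ to one port of $E_2$ gives $E_{m+1}$. So $E_2$ yields each $E_m$ by a gadget of size $O(m)$. The next lemma makes no assumption on binary gadgets.

\begin{lemma}\label{lem:E}
Let $\G$ be a finite even-arity set containing $X$ and $E_2$. Then $\Holant(X\mid\G)$ is in FP or is \#P-hard under either of the following conditions:
\begin{enumerate}
\item[(i)] some gadget $f$ has $f(x)f(\bar x)\ne0$ for a string $x$ with $\ex(x)>0$;
\item[(ii)] every member of $\G$ is balanced, and its support is closed under complementation.
\end{enumerate}
\end{lemma}
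\begin{proof}
(i) Join the ports of $f$ where $x$ is $1$ to the first group of $E_{|x|}$, and its other ports to the second group. This leaves $k=2\ex(x)\ge2$ open ports, all in the second group. The result is supported on $0^k$ and $1^k$, with values $f(x)$ and $f(\bar x)$ in some order. After a transformation $D_\zeta$, which fixes $X$ and every $E_m$, it is a multiple of $=_k$. Closing one group of $E_{mk}$ with $m$ copies of $=_k$ gives $=_{mk}$. Using these equalities as variables, we get $\CSP_k(\G)\le_T\Holant(X\mid\G)$ for the transformed set; the edges merely exchange the two values of each variable.

Conversely, given a Holant instance, introduce a variable for each port and replace each edge by $k-1$ copies of the constraint $X$. The value is unchanged, and each variable occurs exactly $k$ times. So the two problems are equivalent, and Theorem~\ref{thm:csp}(b) or (c) applies.

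(ii) Given a gadget $f$ and a partition of its ports into ordered pairs, call the function $f(z_1,\bar z_1,z_2,\bar z_2,\dots)$ of $z_1,z_2,\dots$ a \emph{compression} of $f$. For any finite set $\Phi$ of compressions,
\begin{equation}\label{eq:compress}
\CSP(\Phi)\le_T\Holant(X\mid\G).
\end{equation}
Indeed, represent a variable with $m\ge1$ occurrences by $E_m$. Join one group to the first ports of its $m$ pairs, and the other group to the second ports. An unused variable contributes a factor of two.

For $f\in\G$, the function $f(z)f(\bar z)$ is a compression of $f\otimes f$, and its support is $\supp f$. By \eqref{eq:compress} and Theorem~\ref{thm:csp}(a), the problem is \#P-hard unless all members of $\G$ have affine support.

Suppose they do. Parametrize a nonempty support by affine functions $x_j=L_j(y)$ over $\mathbb F_2$. Balance says that $\sum_j(-1)^{L_j(y)}=0$ for all $y$. Distinct characters are linearly independent, so each affine function $L$ occurs among the $L_j$ as often as $L+1$. Hence the ports of each $f\in\G$ can be paired so that paired bits are opposite throughout the support. Let $\Phi$ consist of the resulting compressions together with $X$, which is a compression of $E_2$. In a Holant instance, introduce one variable for each pair at each vertex. The vertices become constraints from $\Phi$. Each edge either identifies two variables or imposes $X$ on them. This reverses \eqref{eq:compress}, and Theorem~\ref{thm:csp}(a) applies.
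\end{proof}

\subsection{Normal and isotropic cases}
\begin{theorem}\label{thm:indec}
If some quaternary gadget is indecomposable, then $\Holant(J\mid\F)$ is in FP or is \#P-hard.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:twoterm}. Put $\F'=\F$ in the normal case and $\F'=K\F$ in the isotropic case, so that the problem is $\Holant(\F')$. By \eqref{eq:K} and scaling, it has a gadget
\[
Q_\rho=I\otimes I+\rho\,P\otimes P,\qquad \rho\ne0,\quad P\in\{X,Y,Z\}.
\]
As vectors, $I$ and $P$ are real, orthogonal and of equal length. A chain of $k$ copies of $Q_\rho$ is therefore a multiple of $Q_{\rho^k}$. If $\rho$ is a root of unity, $Q_1$ is a gadget. Otherwise, the value of an instance with $m$ copies of $Q_\theta$ is a polynomial in $\theta$ of degree at most $m$. Chains evaluate it at the distinct points $\rho,\dots,\rho^{m+1}$, and interpolation gives its value at $1$. Either way $\Holant(\F')\equiv_T\Holant(\F'\cup\{Q_1\})$.

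If $P=Z$, then $Q_1=2(=_4)$. If $P=X$, the orthogonal matrix $\frac1{\sqrt2}\mat111{-1}$ takes $Q_1$ to $2(=_4)$. For any set $\G$ we have $\Holant(\G\cup\{=_4\})\equiv_T\CSP_2(\G)$. In one direction, $=_4$ builds every equality of even arity. In the other, treat edges as variables and identify those meeting at a copy of $=_4$; a class of $m$ edges and $j$ such copies leaves an even number $2m-4j$ of occurrences. So Theorem~\ref{thm:csp}(b) applies.

If $P=Y$, transform by $K^{-1}$, so that the edge matrix is $X$. By \eqref{eq:K}, $Q_1$ becomes
\[
X\otimes X-Y\otimes Y=2(\delta_{0110}+\delta_{1001}),
\]
which is $2E_2$ with its ports reordered. In the normal case the gadget $Z$ becomes $I$, which satisfies condition (i) of Lemma~\ref{lem:E}. In the isotropic case we are back at $\F$, whose supports are closed under complementation by Lemma~\ref{lem:support}. Then (i) or (ii) holds.
\end{proof}

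\section{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to the normal or the isotropic form by Lemma~\ref{lem:forms}, and in the isotropic case apply Lemma~\ref{lem:support}. These steps preserve the complexity of the problem. If the resulting set has an indecomposable quaternary gadget, use Theorem~\ref{thm:indec}. If it has none, use Theorem~\ref{thm:normal} or Theorem~\ref{thm:iso}.
\end{proof}

The six- and eight-port classifications can be avoided because exceptional gadgets never have to be identified. Where they can occur, it is enough to prove that they are real, and in the one non-real branch a parity argument excludes them. Like the original, this proof relies on the real Holant dichotomy in the decomposable branch.

\begin{thebibliography}{99}
\bibitem{CFSeo} J.-Y. Cai, Z. Fu and S. Shao. Beyond \#CSP: a dichotomy for counting weighted Eulerian orientations with ARS. \emph{Information and Computation} 275, 2020. arXiv:1904.02362.
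\bibitem{CFSodd} J.-Y. Cai, Z. Fu and S. Shao. From Holant to quantum entanglement and back. \emph{ICALP}, 2020. Full version: arXiv:2004.05706.
\bibitem{CLX14} J.-Y. Cai, P. Lu and M. Xia. The complexity of complex weighted Boolean \#CSP. \emph{Journal of Computer and System Sciences} 80(1):217--236, 2014.
\bibitem{CLX18} J.-Y. Cai, P. Lu and M. Xia. Dichotomy for real Holant$^c$ problems. \emph{SODA}, 2018.
\bibitem{GSS} J. Guan, S. Shao and K. Shi. An LP algorithm for counting Eulerian orientations through the lens of quasi-polymorphism. arXiv:2607.27961, 2026.
\bibitem{LM} C. Liu and B. Meng. A dichotomy for complex Boolean Holant with binary disequality. arXiv:2609.00219, 2026.
\bibitem{LMW} C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081, 2026.
\bibitem{MWXZ} B. Meng, J. Wang, M. Xia and J. Zheng. From an odd arity signature to a Holant dichotomy. \emph{CCC}, 2025. arXiv:2502.05597.
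\bibitem{SC} S. Shao and J.-Y. Cai. A dichotomy for real Boolean Holant problems. \emph{FOCS}, 2020.
\bibitem{Val} L. G. Valiant. Holographic algorithms. \emph{SIAM Journal on Computing} 37(5):1565--1594, 2008.
\bibitem{Xia} M. Xia. The framework to unify all complexity dichotomy theorems for Boolean tensor networks. arXiv:2603.09417, 2026.
\bibitem{Zhou} Y. Zhou. From a finite subgroup of $SO(3)$: $C_2$ leads to a Holant dichotomy. arXiv:2611.24236, 2026.
\end{thebibliography}

\end{document}
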